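\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{ques}{Question}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}

\title[Weinstock inequalities for quermassintegrals]{Weinstock inequalities for quermassintegrals in Euclidean and hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, in every dimension $n\ge3$, the indices $k$ for which balls maximize the first non-zero Steklov eigenvalue among convex bodies with prescribed quermassintegral $W_k$. The known cases are volume ($k=0$) and area ($k=1$). In $\R^n$ the answer is $k\le n/2$. In $\HH^n$ it is $k\le1$, and for every $k\ge2$ the inequality fails by an unbounded factor. For $1\le k\le n-2$ and $n\ge4$ we also find the true order of the extremal eigenvalue in $\HH^n$: it decays like $W_k^{-2/(n+2k-3)}$, whereas geodesic balls give $W_k^{-2/(n-1)}$.
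\end{abstract}

\maketitle

\section{Introduction}\label{sec-1}

Let $\Omega$ be a bounded Lipschitz domain in a Riemannian manifold, with outward unit normal $\nu$. Its Steklov eigenvalues $0=\sigma_0<\sigma_1\le\sigma_2\le\cdots$ are the numbers $\sigma$ for which some non-zero harmonic function satisfies $\partial_\nu u=\sigma u$ on $\partial\Omega$. Writing $E(f;U)=\int_U|\nabla f|^2\,dv$, we have
\begin{equation}\label{def-steklov}
\sigma_1(\Omega)=\inf_{f\ \text{non-constant}}\ \frac{E(f;\Omega)}{\min_{c\in\R}\int_{\partial\Omega}(f-c)^2\,d\mu}.
\end{equation}
See \cite{CGGS24} for a survey of the subject.

Weinstock \cite{Wei54} proved that the disk has the largest $\sigma_1$ among simply connected plane domains of given perimeter. With the volume prescribed, balls are optimal in $\R^n$ by Brock \cite{Bro01} and in $\HH^n$ by Binoy and Santhanam \cite{BS14}. With the boundary area prescribed and $n\ge3$, contractibility is not a sufficient hypothesis \cite{FS19}, but convexity is. By a \emph{convex body} we mean a compact convex set with non-empty interior.

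\begin{thm}[\cite{BFNT21,GLW25,GLW26,SWW26}]\label{thm-known}
Let $n\ge3$, and let $\Omega$ be a convex body in $\R^n$ or $\HH^n$. If $\Omega^*$ is a geodesic ball with $|\partial\Omega^*|=|\partial\Omega|$, then $\sigma_1(\Omega)\le\sigma_1(\Omega^*)$.
\end{thm}

The Euclidean case is due to Bucur, Ferone, Nitsch and Trombetti \cite{BFNT21}. The hyperbolic case was asked in \cite[Open Question 4.27]{CGGS24}. Gu, Li and Wan proved it for $n\ge4$ in \cite{GLW25}. The dimension $n=3$ was settled by them in \cite{GLW26} and by Sun, Wang and Wang in \cite{SWW26}; for non-smooth bodies see \cite[Remark 1.4]{SWW26}. Kwong and Wei \cite{KW23} and Gao, Wei and Zhou \cite{GWZ26} weakened the convexity assumption.

In this paper we keep convexity and strengthen the conclusion. Volume and area are the first two of the quermassintegrals $W_0,\dots,W_{n-1}$. The next one involves the total mean curvature, and in $\R^n$ the last one is a multiple of the mean width. In the plane the perimeter is also the mean width up to a constant, so each of $W_1,\dots,W_{n-1}$ is a natural analogue of Weinstock's constraint.

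Let $B(r)$ be a geodesic ball of radius $r$, and define $r_k=r_k(\Omega)$ by $W_k(B(r_k))=W_k(\Omega)$. The Alexandrov--Fenchel inequalities say that $r_0\le r_1\le\dots\le r_{n-1}$; see \cite{Sch14} for $\R^n$ and \cite{WX14,WZ26} for $\HH^n$. Since $\sigma_1(B(r))$ decreases with $r$, the inequality below becomes stronger as $k$ increases.

\begin{ques}
For which $k$ does every convex body satisfy
\begin{equation}\label{eq-Wk}
\sigma_1(\Omega)\le\sigma_1\big(B(r_k(\Omega))\big)\ ?
\end{equation}
\end{ques}

We are not aware of an earlier result for any $k\ge2$. We answer the question completely in both geometries.

\begin{thm}\label{main thm}
Let $n\ge3$ and $0\le k\le n-1$.
\begin{enumerate}[(i)]
\item Inequality \eqref{eq-Wk} holds for all convex bodies in $\R^n$ if and only if $k\le n/2$. In this range equality holds only for balls.
\item Inequality \eqref{eq-Wk} holds for all convex bodies in $\HH^n$ if and only if $k\le1$. For $k\ge2$,
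\[
\sup_\Omega\frac{\sigma_1(\Omega)}{\sigma_1(B(r_k(\Omega)))}=\infty .
\]
\end{enumerate}
\end{thm}

Thus the Euclidean theorem of \cite{BFNT21} can be strengthened in every dimension $n\ge4$, though never as far as the mean width. The hyperbolic theorem of \cite{GLW25,GLW26,SWW26} is already the last true statement in the scale. The next two theorems give the optimal exponents behind these facts.

\begin{thm}\label{thm-euclid}
Let $n\ge3$ and $1\le k\le n-1$. Every convex body $\Omega\subset\R^n$ satisfies
\begin{equation}\label{eq-euclid}
\sigma_1(\Omega)\le\Big(\frac1n\sum_{i=1}^n\frac1{\sigma_i(\Omega)}\Big)^{-1}\le\frac1{r_0}\Big(\frac{r_0}{r_k}\Big)^{\frac{n-k}{k}},
\end{equation}
with equality in the second inequality only for balls. The exponent $(n-k)/k$ cannot be increased, even in the resulting bound for $\sigma_1$.
\end{thm}

\begin{thm}\label{thm-hyp}
Let $n\ge4$ and $1\le k\le n-2$. There are positive constants $c,C,t_0$, depending only on $n$, such that for all $t\ge t_0$,
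\[
c\,t^{-\frac{2}{n+2k-3}}\le\sup\big\{\sigma_1(\Omega):\ \Omega\subset\HH^n\text{ a convex body},\ W_k(\Omega)\ge t\big\}\le C\,t^{-\frac2{n+2k-3}}.
\]
\end{thm}

\begin{rmk}
Some related questions are not settled here. For $k=n-1$ and $n\ge4$ the upper bound of Theorem \ref{thm-hyp} remains true, but we do not determine the sharp exponent. Our examples say nothing about \eqref{eq-Wk} within the smaller class of horospherically convex bodies. We also do not treat the spherical case of \cite[Open Question 4.27]{CGGS24}.
\end{rmk}

Inequality \eqref{eq-euclid} is a short consequence of the moment inequality of \cite{BFNT21} and the log-concavity of Euclidean quermassintegrals. Its optimality needs a lower bound for $\sigma_1$. We obtain one on cap bodies, the classical equality cases of this log-concavity \cite[Section 7.6]{Sch14}, by an estimate of Temple type.

In $\HH^n$ log-concavity survives only at unit scale. There the eigenvalue controls how thin a convex body can be, and this gives the upper bound in Theorem \ref{thm-hyp}. For the lower bound we attach many thin fins to a large ball. Their number and their rate of tapering are chosen so that both estimates used in the upper bound are sharp at once. We then bound $\sigma_1$ from below by the standard device of chaining Poincar\'e inequalities along a tree.

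Section \ref{sec-2} collects the facts we need about quermassintegrals and convex sets. Section \ref{sec-3} proves Theorem \ref{thm-euclid} and Theorem \ref{main thm}(i). Section \ref{sec-4} proves Theorem \ref{thm-hyp} and Theorem \ref{main thm}(ii).

\section{Preliminaries}\label{sec-2}

Unless stated otherwise, $c$ and $C$ are positive constants depending only on $n$, and $X\asymp Y$ means $cY\le X\le CY$. We write $|U|$ for volume or area, and $f_U$ for the mean value of $f$ on $U$.

\subsection{Quermassintegrals}

In both geometries $W_0(\Omega)=|\Omega|$. For $1\le k\le n-1$,
\begin{equation}\label{eq-crofton}
W_k(\Omega)=c_{n,k}\,\mu_k\{\Pi:\ \Pi\cap\Omega\ne\emptyset\},
\end{equation}
where $\mu_k$ is the isometry invariant measure on totally geodesic $k$-planes $\Pi$; see \cite{San04,Sol06}. The normalization gives $W_1=|\partial\Omega|/n$. By \eqref{eq-crofton}, $W_k$ is monotone under inclusion and subadditive under coverings by convex sets. In particular, boundary area is monotone on convex bodies.

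In $\R^n$ put $A_k=W_k(\Omega)/W_k(B(1))=r_k^{\,n-k}$ and $A_n=1$. The Alexandrov--Fenchel inequalities $A_k^2\ge A_{k-1}A_{k+1}$ \cite[Section 7.3]{Sch14} imply $r_k\ge r_0$ and
\begin{equation}\label{eq-AF}
A_k\le A_0\,(A_1/A_0)^k .
\end{equation}

In $\HH^n$ the $k$-planes at distance $t$ from a point have density proportional to $\cosh^kt\,\sinh^{n-k-1}t$. Hence
\begin{equation}\label{eq-Wball}
W_k(B(r))\asymp e^{(n-1)r}\qquad(r\ge1).
\end{equation}

\subsection{The first non-zero Steklov eigenvalue of geodesic balls}

In $\R^n$ we have $\sigma_1(B(r))=1/r$, and the next distinct eigenvalue is $2/r$. In $\HH^n$ we have $\sigma_1(B(r))=g'(r)/g(r)$, where $g(r)=|B(r)|/|\partial B(r)|$.

By \cite[Section 3]{GLW26}, $g$ is increasing and concave with limit $1/(n-1)$, and $g'(r)\sinh^2r\to1/(n-3)$ if $n\ge4$. If $n=3$, then $g'=(r\cosh r-\sinh r)/\sinh^3r$. Therefore $\sigma_1(B(r))$ is decreasing, and for $r\ge1$,
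\begin{equation}\label{eq-sball}
\sigma_1(B(r))\asymp\begin{cases}e^{-2r},&n\ge4,\\ re^{-2r},&n=3.\end{cases}
\end{equation}

\subsection{Convex bodies in the Klein model}

In the Klein model centred at $x\in\HH^n$, geodesic planes are affine planes and $B(x,t)$ is the Euclidean ball of radius $\tanh t$. Since $\arccos(\tanh t)=2\arctan e^{-t}$, we obtain:
\begin{equation}\label{eq-angle}
\begin{minipage}{0.85\textwidth}
a half-space at distance $t>0$ from $x$ lies in the cone with vertex $x$ and half-angle $2e^{-t}$ about the perpendicular from $x$.
\end{minipage}
\end{equation}

\begin{lem}\label{lem-local}
Let $K\subset\overline B(x,\varrho)\subset\HH^n$ be a convex body and let $1\le k\le n-1$. The following hold with $C=C(n,\varrho)$.
\begin{enumerate}[(a)]
\item $W_k(K)\le C\,|\partial K|\,\big(|\partial K|/|K|\big)^{k-1}$.
\item $\int_K(f-f_K)^2dv\le C\,E(f;K)$.
\item If $K$ contains a ball of radius $w$, then $\int_{\partial K}(f-f_K)^2d\mu\le Cw^{-1}E(f;K)$.
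\item If $K$ lies within distance $w$ of an $(n-k)$-plane through $x$, then $|\partial K|\le Cw^{k-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
In the Klein model centred at $x$, the hyperbolic and Euclidean metrics are comparable on $\overline B(x,\varrho)$. So are the two measures on $k$-planes meeting this ball. Thus (a) follows from \eqref{eq-AF}, and (b) from the Poincar\'e inequality for Euclidean convex sets \cite{PW60,Beb03}.

For (c), let $\xi_0$ be the centre of a Euclidean ball of radius $cw$ contained in $K$, and put $h=f-f_K$. Then $\la\xi-\xi_0,\nu\ra\ge cw$ on $\partial K$. In Euclidean terms,
\[
cw\int_{\partial K}h^2\le\int_K\divg\big(h^2(\xi-\xi_0)\big)\le C\int_K(h^2+|\nabla h|^2),
\]
and (b) applies.

For (d) we may assume $w\le1$. Then $K$ lies in the Euclidean product of an $(n-k)$-ball of radius $1$ and a $k$-ball of radius $Cw$. Now use the monotonicity of area.
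\end{proof}

\section{Weinstock inequality in Euclidean space}\label{sec-3}

\subsection{The upper bound}

The following moment inequality is from \cite{BFNT21}; see also \cite{KW23}. We include a short proof that needs no flow.

\begin{lem}\label{lem-moment}
Every convex body $\Omega\subset\R^n$ satisfies $\int_{\partial\Omega}|x|^2d\mu\ge r_0^2\,|\partial\Omega|$. Equality holds only for balls centred at the origin.
\end{lem}

\begin{proof}
Let $B(t)$ be the open ball about the origin, and put $r=|x|$. The convex set $\Omega\cap\overline B(t)$ has boundary area at most $|\partial B(t)|$. Hence $|\partial\Omega\cap B(t)|\le|\partial B(t)\setminus\Omega|$. Integrating over $0<t<r_0$ gives
\[
\int_{\partial\Omega}(r_0-r)_+d\mu\le|B(r_0)\setminus\Omega|=|\Omega\setminus B(r_0)|.
\]
On the other hand, the divergence theorem gives
\[
\int_{\partial\Omega}(r-r_0)_+d\mu\ge\int_\Omega\divg\big((r-r_0)_+\partial_r\big)dv=\int_{\Omega\setminus B(r_0)}\Big(1+(n-1)\frac{r-r_0}{r}\Big)dv .
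\]
Thus $\int_{\partial\Omega}r\,d\mu\ge r_0|\partial\Omega|$, with strict inequality unless $\Omega=\overline B(r_0)$. The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of \eqref{eq-euclid}]
We begin as in \cite{HP68,Bro01}. Put the origin at the centroid of $\partial\Omega$. Choose orthonormal coordinates, starting with $x_n$, so that $x_i$ is orthogonal on $\partial\Omega$ to the first $i-1$ non-constant eigenfunctions. Then $\sigma_i\int_{\partial\Omega}x_i^2\le|\Omega|$. Summing and using Lemma \ref{lem-moment},
\[
\frac1n\sum_{i=1}^n\frac1{\sigma_i}\ge\frac{r_0^2|\partial\Omega|}{n|\Omega|}=r_0\,q,\qquad q:=\frac{r_0A_1}{A_0}.
\]
By \eqref{eq-AF} we have $r_k^{n-k}\le r_0^{n-k}q^k$, that is, $q\ge(r_k/r_0)^{(n-k)/k}$. This proves \eqref{eq-euclid}. Equality forces equality in Lemma \ref{lem-moment}.
\end{proof}

\subsection{Cap bodies}

For small $\alpha>0$ let $K_\alpha$ be the convex hull of the unit ball and the $2n$ points $\pm e_i/\cos\alpha$. Its boundary $\Sigma$ arises from the unit sphere by replacing $2n$ disjoint caps of angular radius $\alpha$ with tangent cones. Define $\eta=\eta(\alpha)$ by $|\Sigma|=(1+\eta)|\Sph^{n-1}|$.

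\begin{lem}\label{lem-cap}
We have $A_k(K_\alpha)=1+\eta$ for $0\le k\le n-1$. As $\alpha\to0$, we have $\eta\asymp\alpha^{n+1}$ and
\[
\tau:=\frac{n|K_\alpha|}{\int_\Sigma|x|^2d\mu}=1-\frac{2\eta}{n}+o(\eta).
\]
\end{lem}

\begin{proof}
The first claim is the classical property of cap bodies \cite[Section 7.6]{Sch14}. Indeed, let $h$ be the support function and $S_j$ the area measures. Then
\[
nW_k=\int h\,dS_{n-1-k},\qquad nW_{k+1}=\int dS_{n-1-k}.
\]
For $j\ge1$ the measure $S_j$ vanishes on the open normal cones of the vertices, and $h=1$ elsewhere. So $W_0=\dots=W_{n-1}$. In particular $n|K_\alpha|=|\Sigma|$.

On one of the cones, let $t\in[0,\tan\alpha]$ be the distance from its base along a generator. Then $|x|^2=1+t^2$, and the cross-section has radius $(\tan\alpha-t)\cos\alpha$. The area of the cone exceeds the area of the cap by
\[
|\Sph^{n-2}|\Big(\frac{\sin^{n-1}\alpha}{(n-1)\cos\alpha}-\int_0^\alpha\sin^{n-2}s\,ds\Big)=\frac{|\Sph^{n-2}|\,\alpha^{n+1}}{(n-1)(n+1)}(1+o(1)).
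\]
The integral of $|x|^2-1$ over the cone is
\[
|\Sph^{n-2}|\cos^{n-2}\alpha\int_0^{\tan\alpha}t^2(\tan\alpha-t)^{n-2}dt=\frac{2\,|\Sph^{n-2}|\,\alpha^{n+1}}{(n-1)n(n+1)}(1+o(1)).
\]
Hence $\int_\Sigma|x|^2d\mu=|\Sigma|+(2/n+o(1))\,\eta\,|\Sph^{n-1}|$, and the lemma follows.
\end{proof}

\begin{prop}\label{prop-cap}
As $\alpha\to0$, we have $\sigma_1(K_\alpha)=1-2\eta/n+o(\eta)$.
\end{prop}

\begin{proof}
Write $E(f)=E(f;K_\alpha)$, $b(f)=\int_\Sigma f^2d\mu$ and $x_e=\la x,e\ra$. By the symmetries of $K_\alpha$, the function $x_e$ has mean zero on $\Sigma$, and $b(x_e)=\frac{|e|^2}n\int_\Sigma|x|^2d\mu$. Thus $E(x_e)=\tau\,b(x_e)$, and so $\sigma_1\le\tau\le1$. It suffices to prove that $\sigma_1\ge\tau-C\alpha^{n+2}$.

The radial function of $K_\alpha$ is $1+O(\alpha^2)$ and has gradient $O(\alpha)$. So the radial map from the unit ball onto $K_\alpha$ is the identity up to $O(\alpha)$ in the Lipschitz norm. Let $v$ be orthogonal in $L^2(\Sigma)$ to all affine functions. Its pull-back is then orthogonal on the unit sphere to the affine functions, up to an error $O(\alpha)\,b(v)^{1/2}$. The spectrum of the ball and the Sobolev trace inequality on the ball give, for small $\alpha$,
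\begin{equation}\label{eq-gap}
E(v)\ge\tfrac32\,b(v),\qquad \|v\|_{L^p(\Sigma)}\le C\,E(v)^{1/2},\qquad p=\frac{2(n-1)}{n-2}.
\end{equation}

The conjugate exponent is $p'=2(n-1)/n$. The field $\nu-x$ vanishes off the cones. On the cones it has length at most $\tan\alpha$, and their area is $O(\alpha^{n-1})$. Since $1-\tau=O(\alpha^{n+1})$,
\begin{equation}\label{eq-residual}
\|\nu-\tau x\|_{L^{p'}(\Sigma)}\le C\alpha^{1+n/2}.
\end{equation}

Now let $f$ have mean zero on $\Sigma$, and write $f=x_e+v$ with $v$ as above. Since $x_e$ is harmonic, \eqref{eq-gap} and \eqref{eq-residual} give
\begin{align*}
E(f)-\tau b(f)&=2\int_\Sigma\la\nu-\tau x,e\ra\,v\,d\mu+E(v)-\tau b(v)\\
&\ge-C\alpha^{1+n/2}|e|\,E(v)^{1/2}+\tfrac13E(v)\ \ge\ -C\alpha^{n+2}|e|^2 .
\end{align*}
Finally, $|e|^2\le C\,b(x_e)\le C\,b(f)$, which proves the claim.
\end{proof}

\subsection{Proof of Theorem \ref{thm-euclid} and Theorem \ref{main thm}(i)}

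By Lemma \ref{lem-cap}, $r_k(K_\alpha)=1+\eta/(n-k)+o(\eta)$. With Proposition \ref{prop-cap}, the body $K_\alpha$ therefore satisfies
\[
\sigma_1r_0=1-\frac\eta n+o(\eta),\qquad\frac{r_0}{r_k}=1-\frac{k\eta}{n(n-k)}+o(\eta).
\]
So the inequality $\sigma_1r_0\le(r_0/r_k)^\gamma$ fails for every $\gamma>(n-k)/k$. This completes the proof of Theorem \ref{thm-euclid}.

If $1\le k\le n/2$, then \eqref{eq-euclid} gives
\[
\sigma_1r_k\le(r_0/r_k)^{(n-2k)/k}\le1,
\]
with equality only for balls. The case $k=0$ follows because $r_0\le r_1$. If $k>n/2$, then for small $\alpha$,
\[
\sigma_1(K_\alpha)\,r_k(K_\alpha)=1+\frac{2k-n}{n(n-k)}\,\eta+o(\eta)>1 .
\]
This proves Theorem \ref{main thm}(i). \qed

\section{Weinstock inequality in hyperbolic space}\label{sec-4}

\subsection{The upper bound}

\begin{prop}\label{prop-upper}
Let $n\ge4$ and $1\le k\le n-1$. Let $\Omega\subset\HH^n$ be a convex body, and put $s=\min\{\sigma_1(\Omega),1\}$. Then
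\[
W_k(\Omega)\le C\,s^{-(n+2k-3)/2}.
\]
\end{prop}

\begin{proof}
Write $\Sigma=\partial\Omega$. Theorem \ref{thm-known} and \eqref{eq-sball} give
\begin{equation}\label{eq-area}
|\Sigma|\le Cs^{-(n-1)/2}.
\end{equation}
Since $\divg\partial_r=(n-1)\coth r\ge n-1$, we also have $|\Omega|\le|\Sigma|/(n-1)$.

Let $\{x_i\}$ be a maximal $1$-separated subset of $\Omega$. The convex bodies $K_i=\Omega\cap\overline B(x_i,1)$ cover $\Omega$, and the balls $B(x_i,3)$ have bounded overlap. A homothety in the Klein model centred at $x_i$ shows that
\begin{equation}\label{eq-doubling}
|\Omega\cap B(x_i,3)|\le C|K_i|.
\end{equation}
By the coarea formula, some $t\in(1,2)$ satisfies $|\Omega\cap\partial B(x_i,t)|\le|\Omega\cap B(x_i,2)|$. Comparing $K_i$ with $\Omega\cap\overline B(x_i,t)$, we obtain
\begin{equation}\label{eq-Ki}
|\partial K_i|\le|\Sigma\cap B(x_i,2)|+|\Omega\cap B(x_i,2)|.
\end{equation}
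Consequently $\sum_i|\partial K_i|\le C|\Sigma|$.

Call $i$ \emph{exceptional} if $|\Sigma\cap B(x_i,3)|>|\Sigma|/2$. The balls $B(x_i,3)$ of any two exceptional indices intersect. So there are at most $C$ such indices, and their total contribution to $\sum_iW_k(K_i)$ is at most $C$.

For any other $i$, let $\varphi$ be a $1$-Lipschitz function that equals $1$ on $B(x_i,2)$ and vanishes outside $B(x_i,3)$. By the Cauchy--Schwarz inequality,
\[
\min_c\int_\Sigma(\varphi-c)^2d\mu\ge\frac12\int_\Sigma\varphi^2d\mu .
\]
Then \eqref{def-steklov} and \eqref{eq-doubling} give $s\,|\Sigma\cap B(x_i,2)|\le C|K_i|$. With \eqref{eq-Ki}, this yields $|\partial K_i|\le Cs^{-1}|K_i|$. Lemma \ref{lem-local}(a) now gives $W_k(K_i)\le Cs^{1-k}|\partial K_i|$. Summing over $i$,
\begin{equation}\label{eq-thin}
W_k(\Omega)\le C+Cs^{1-k}|\Sigma| .
\end{equation}
The proposition follows from \eqref{eq-area} and \eqref{eq-thin}.
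\end{proof}

\subsection{Geodesic balls with fins}\label{subsec-fins}

Fix $n\ge3$ and $2\le k\le n-1$, and set
\[
(d,\beta)=\Big(1,\frac2{2k-1}\Big)\quad\text{if }k\le n-2,\qquad (d,\beta)=(0,1)\quad\text{if }k=n-1 .
\]
For an integer $J\ge1$ put
\begin{equation}\label{eq-param}
w_j=2^{-\beta j},\qquad M=\sum_{j=0}^J2^{dj}w_j^{k-1},\qquad T=\sum_{j=0}^J2^{-dj}w_j^{-k},\qquad\Lambda=500\,M^{\frac1{n-1}} .
\end{equation}
Here $w_j$ will be the thickness of a fin at level $j$. The number $M$ will bound its area, and $T$ plays the role of its resistance. Let $R$ satisfy $e^R\ge\Lambda$. In what follows, no constant depends on $J$ or $R$.

We use the upper half-space model, with metric $(|dz|^2+dy^2)/y^2$. Split the horizontal variable as
\[
z=(z_0,z_a,z_b)\in\R^d\times\R^{n-1-d-k}\times\R^k,
\]
where a factor of dimension zero is omitted. Let $B$ be the closed ball of radius $R$ about $O=(0,e^R)$. It lies in $\{y\ge1\}$, and its lowest point is $o=(0,1)$. For $\ell\ge2$ define
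\[
F(\ell)=\big\{y\ge2^{-J},\quad|z|^2+y^2\le\ell^2,\quad|z_0|\le1+\ell y,\quad|z_a|\le\ell y,\quad|z_b|\le\ell y^{1+\beta}\big\}.
\]
Let $K=\conv(B\cup F(2))$. We call $K\setminus B$ a \emph{fin}.

\begin{lem}\label{lem-fin}
The sets $F(\ell)$ are convex, and $K\setminus B\subset F(100)$.
\end{lem}

\begin{proof}
The first two conditions in $F(\ell)$ define a horoball and a half-space. The other three are intersections of conditions of the form
\[
h:=\frac{L(z)}y-\ell\,y^{\gamma}\le0,
\]
where $L$ is affine and $\gamma\in\{0,\beta\}\subset[0,1]$. Along a unit speed geodesic, the functions $u=1/y$ and $L(z)/y$ solve $\phi''=\phi$, and $|u'|\le u$. Hence
\[
(u^{-\gamma})''=\gamma(\gamma+1)u^{-\gamma-2}(u')^2-\gamma u^{-\gamma}\le\gamma^2u^{-\gamma}\le u^{-\gamma}.
\]
So $h''\ge h$, and $h$ has no positive interior maximum on a segment. This proves convexity.

Let $x\in K\setminus B$. Then $x$ lies on a segment from some $x_1\in F(2)$ to some $x_2\in\partial B$ that avoids the interior of $B$. Such a segment lies in a half-space at distance $R$ from $O$. By \eqref{eq-angle}, $\angle x_1Ox_2\le4e^{-R}$.

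The half-space $\{|z|^2+y^2\le\ell^2\}$ is at distance $R-\log\ell$ from $O$. So it lies in the cone of half-angle $2\ell e^{-R}$ about the ray $Oo$. With $\ell=2$ we get $\angle x_2Oo\le8e^{-R}$, and hence $\dist(x_2,o)\le4$. Since $y(x_2)\ge1$, it follows that $x_2\in F(100)$. By convexity, $x\in F(100)$.
\end{proof}

Choose a maximal set of points $o_1,\dots,o_N\in\partial B$ whose mutual angles at $O$ are at least $\Lambda e^{-R}$. Then
\begin{equation}\label{eq-N}
N\asymp(e^R/\Lambda)^{n-1}\asymp e^{(n-1)R}/M .
\end{equation}
Let $K^i$ be the image of $K$ under a rotation about $O$ that takes $o$ to $o_i$. Set
\[
\Omega=\Omega_{J,R}=K^1\cup\dots\cup K^N .
\]

The fin $K^i\setminus B$ lies in the cone $\Gamma_i$ of half-angle $200e^{-R}$ about the ray $Oo_i$. Two different cones are separated by an angle of at least $100e^{-R}$. So the fins are disjoint. Moreover, by \eqref{eq-angle}, a segment joining two different fins $K^i\setminus B$ and $K^l\setminus B$ meets $B$. Splitting it at a point of $B$ shows that it lies in $K^i\cup K^l$. Thus $\Omega$ is a convex body, and
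\begin{equation}\label{eq-bdry}
\partial\Omega\subset\partial B\cup\bigcup_i(\partial K^i\setminus B).
\end{equation}

We organize a fin as a tree. For $0\le j\le J$, divide $[-1,1]^d$ into $2^{dj}$ congruent dyadic pieces $I$, with centres $z_I$. If $d=0$, there is one piece at each level. Each piece has $2^d$ children at the next level. Define points and boxes by
\begin{gather*}
q_{j,I}=\big((z_I,0,0),\,2^{-j}\big),\\
X_{j,I}=\big\{z_0\in I,\quad|z_a|\le2^{-j-1},\quad|z_b|\le2^{-j-1}w_j,\quad2^{-j}\le y\le\tfrac54\,2^{-j}\big\}.
\end{gather*}
The points $q_{j,I}$ are uniformly separated, and the root of the tree is $o$. Each box $X_{j,I}$ lies in $F(2)$, has volume $\asymp w_j^k$, and contains a ball of radius $cw_j$.

\begin{lem}\label{lem-Wlower}
$W_k(\Omega)\ge cN\sum_{j=0}^J2^{dj}$.
\end{lem}

\begin{proof}
Let $D$ be the intersection of the root box with the $(n-k)$-plane $\{z_b=0\}$. The hemisphere
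\[
\{z_0=0,\ z_a=0,\ |z_b|^2+y^2=(9/8)^2\}
\]
is a $k$-plane. It meets $D$ transversally at the relative interior point $(0,9/8)$. Fix a small neighbourhood $\mathcal P$ of it in the space of $k$-planes. All planes in $\mathcal P$ are hemispheres that meet $D$ and have their highest point close to $(0,9/8)$. Also $\mu_k(\mathcal P)=c>0$.

The isometry $(z,y)\mapsto((z_I,0,0)+2^{-j}z,\,2^{-j}y)$ maps $D$ into $X_{j,I}$. It therefore maps $\mathcal P$ to a family of planes, of the same measure, that meet $K$. For different $(j,I)$ these families are disjoint, as their highest points show. All these planes lie in $\{|z|^2+y^2\le100^2\}$. So their rotated copies lie in the disjoint cones $\Gamma_i$, and copies belonging to different fins are distinct. The lemma follows from \eqref{eq-crofton}.
\end{proof}

\subsection{A lower bound for $\sigma_1(\Omega)$}

Every point of $F(100)$ is at bounded distance from some $q_{j,I}$. We may therefore fix $\varrho=\varrho(n)\ge1$ with two properties. First, the open balls $B(q_{j,I},\varrho)$ cover $F(100)$. Second, each of them contains its own box and the boxes of its children. Put
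\[
Q_{j,I}=K\cap\overline B(q_{j,I},\varrho),\qquad U=\bigcup_{j,I}Q_{j,I},
\]
and let $Q$ be the cell of the root. The cells have bounded overlap.

\begin{lem}\label{lem-tree}
We have $|\partial K\setminus B|\le CM$, and every Lipschitz function $f$ on $K$ satisfies
\[
\int_{\partial K\setminus B}(f-f_Q)^2d\mu\le C\big(w_J^{-1}+MT\big)\,E(f;U).
\]
\end{lem}

\begin{proof}
We first claim that
\begin{equation}\label{eq-cellarea}
|\partial Q_{j,I}|\le Cw_j^{k-1}.
\end{equation}
If $Q_{j,I}$ meets $B\subset\{y\ge1\}$, then $2^{-j}\ge e^{-\varrho}$. In that case $w_j\ge c$, and the claim follows from the monotonicity of area. Otherwise $Q_{j,I}\subset F(100)$ by Lemma \ref{lem-fin}. On this cell we then have
\[
\sinh\dist(\cdot,\{z_b=0\})=|z_b|/y\le100\,y^\beta\le Cw_j ,
\]
and Lemma \ref{lem-local}(d) applies. The sets $\partial Q_{j,I}$ cover $\partial K\setminus B$, so \eqref{eq-cellarea} gives the area bound.

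Let $f_{j,I}$ be the mean of $f$ on $Q_{j,I}$, and set
\[
E_j=\sum_IE(f;Q_{j,I}),\qquad Y_j^2=2^{-dj}\sum_I(f_{j,I}-f_Q)^2 .
\]
Then $Y_0=0$ and $\sum_jE_j\le CE(f;U)$. Let $I'$ be the parent of $I$. Both $Q_{j,I}$ and $Q_{j-1,I'}$ contain $X_{j,I}$, which has volume $\asymp w_j^k$. Compare both means with the mean on this box. Lemma \ref{lem-local}(b) gives
\[
(f_{j,I}-f_{j-1,I'})^2\le Cw_j^{-k}\big(E(f;Q_{j,I})+E(f;Q_{j-1,I'})\big).
\]
Each parent has exactly $2^d$ children, so Minkowski's inequality yields
\[
Y_j\le Y_{j-1}+C\big(2^{-dj}w_j^{-k}\big)^{1/2}(E_j+E_{j-1})^{1/2}.
\]
Summing and using the Cauchy--Schwarz inequality, we get $Y_j^2\le CT\,E(f;U)$ for all $j$. Finally, Lemma \ref{lem-local}(c) and \eqref{eq-cellarea} give
\begin{align*}
\int_{\partial K\setminus B}(f-f_Q)^2d\mu
&\le2\sum_{j,I}\Big(\int_{\partial Q_{j,I}}(f-f_{j,I})^2d\mu+|\partial Q_{j,I}|\,(f_{j,I}-f_Q)^2\Big)\\
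&\le C\sum_{j=0}^J\big(w_j^{-1}E_j+2^{dj}w_j^{k-1}Y_j^2\big)\le C\big(w_J^{-1}+MT\big)E(f;U).\qedhere
\end{align*}
\end{proof}

\begin{prop}\label{prop-lower}
The body $\Omega=\Omega_{J,R}$ satisfies
\[
\frac1{\sigma_1(\Omega)}\le C\Big(\frac1{\sigma_1(B)}+w_J^{-1}+MT+M\Lambda^2\Big).
\]
\end{prop}

\begin{proof}
Let $f$ be Lipschitz on $\Omega$ and put $E=E(f;\Omega)$. After subtracting a constant, we may assume that $f$ has mean zero on $\partial B$. Since $B\subset\Omega$,
\begin{equation}\label{eq-step0}
\int_{\partial B}f^2d\mu\le E/\sigma_1(B).
\end{equation}

Let $Q^i$ and $U^i$ be the copies of $Q$ and $U$ in $K^i$, and put $f_i=f_{Q^i}$. The set $U^i$ lies in the union of the $i$-th fin and $B(o_i,C)$. The fins are disjoint and the points $o_i$ are uniformly separated. Hence $\sum_iE(f;U^i)\le CE$. By \eqref{eq-bdry}, \eqref{eq-step0} and Lemma \ref{lem-tree},
\begin{equation}\label{eq-step1}
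\int_{\partial\Omega}f^2d\mu\le C\Big(\frac1{\sigma_1(B)}+w_J^{-1}+MT\Big)E+CM\sum_if_i^2 .
\end{equation}

It remains to estimate the last sum. Let $Z$ be the shell $R-1<\dist(O,\cdot)<R$. Integration along the radii and \eqref{eq-step0} give
\begin{equation}\label{eq-step2}
\int_Zf^2dv\le C\Big(\int_{\partial B}f^2d\mu+E\Big)\le\frac{CE}{\sigma_1(B)} .
\end{equation}
Let $Z_i$ be the part of $Z$ in the open cone of half-angle $\Lambda e^{-R}/2$ about the ray $Oo_i$. These sets are disjoint. Since $\Lambda e^{-R}\le1$, each of them is uniformly bi-Lipschitz to a Euclidean cylinder of radius $\Lambda$ and height $1$. Thus
\[
|Z_i|\asymp\Lambda^{n-1}\asymp M,\qquad\int_{Z_i}(f-f_{Z_i})^2dv\le C\Lambda^2E(f;Z_i).
\]
Up to a null set, both $Z_i$ and $Q^i$ contain $B\cap B(o_i,1)$, which has volume at least $c$. Comparing means on this set, we obtain
\[
(f_i-f_{Z_i})^2\le C\big(E(f;Q^i)+\Lambda^2E(f;Z_i)\big).
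\]
Therefore
\[
M\sum_if_i^2\le CM\Lambda^2E+C\sum_i|Z_i|\,f_{Z_i}^2\le CM\Lambda^2E+C\int_Zf^2dv .
\]
Insert this and \eqref{eq-step2} into \eqref{eq-step1}, and apply \eqref{def-steklov}.
\end{proof}

\subsection{Proof of Theorem \ref{thm-hyp}}

The upper bound follows from Proposition \ref{prop-upper}, because a sufficiently large value of $W_k(\Omega)$ forces $s=\sigma_1(\Omega)<1$. For $k=1$, geodesic balls give the lower bound by \eqref{eq-Wball} and \eqref{eq-sball}.

Let $2\le k\le n-2$, so that $d=1$. The exponent $\beta=2/(2k-1)$ satisfies
\[
1-(k-1)\beta=k\beta-1=\beta/2 .
\]
Both sums in \eqref{eq-param} are therefore geometric, and $M\asymp T\asymp w_J^{-1/2}$. Define $R$ by $e^{2R}=w_J^{-1}$. Then
\[
M\asymp T\asymp e^R,\qquad\Lambda\asymp e^{R/(n-1)},\qquad 2^J=e^{(2k-1)R}.
\]
In particular $\Lambda\le e^R$ for large $J$, and $M\Lambda^2\le Ce^{2R}$. Proposition \ref{prop-lower} with \eqref{eq-sball}, and Lemma \ref{lem-Wlower} with \eqref{eq-N}, now give
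\begin{equation}\label{eq-final}
\sigma_1(\Omega_{J,R})\ge ce^{-2R},\qquad W_k(\Omega_{J,R})\ge c\,e^{(n-2)R}\,2^J=c\,e^{(n+2k-3)R}.
\end{equation}
As $J$ runs through the integers, $R$ runs through an arithmetic progression. So \eqref{eq-final} proves the lower bound for all large $t$. \qed

\subsection{Proof of Theorem \ref{main thm}(ii)}

The case $k=0$ is proved in \cite{BS14}, and the case $k=1$ is Theorem \ref{thm-known}. It remains to show that the ratio is unbounded for $k\ge2$.

\subsubsection{The case $2\le k\le n-2$}
Here $n\ge4$. By \eqref{eq-Wball} and \eqref{eq-sball}, large bodies satisfy $\sigma_1(B(r_k))\le CW_k^{-2/(n-1)}$. For the bodies in \eqref{eq-final} we obtain
\[
\frac{\sigma_1(\Omega)}{\sigma_1(B(r_k(\Omega)))}\ge c\,e^{4(k-1)R/(n-1)}\longrightarrow\infty .
\]

\subsubsection{The case $k=n-1$}
Now $d=0$ and $\beta=1$, so $1\le M\le2$ and $\Lambda\le C$. Fix a large $J$. Then choose $R$ so large that $R\ge\log J$, $e^R\ge\Lambda$ and $1/\sigma_1(B(R))\ge w_J^{-1}+T$. Proposition \ref{prop-lower} gives
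\[
\sigma_1(\Omega)\ge c\,\sigma_1(B(R)),
\]
with $c$ independent of $J$. Lemma \ref{lem-Wlower} and \eqref{eq-N} give $W_{n-1}(\Omega)\ge cJe^{(n-1)R}$. By \eqref{eq-Wball},
\[
r_{n-1}(\Omega)\ge R+\frac{\log J}{n-1}-C .
\]
Since $\sigma_1(B(r))$ is decreasing, \eqref{eq-sball} yields
\[
\sigma_1(B(r_{n-1}))\le CJ^{-2/(n-1)}\sigma_1(B(R))
\]
for every $n\ge3$. The ratio is thus at least $cJ^{2/(n-1)}$, and $J$ is arbitrary. \qed

\begin{rmk}
In all these examples $|\Omega|\asymp|\partial\Omega|\asymp e^{(n-1)R}$, while $W_k(\Omega)/|\partial\Omega|$ is unbounded. So the Euclidean inequality \eqref{eq-AF} does not hold in $\HH^n$, even up to a constant factor. This accounts for the difference between the two parts of Theorem \ref{main thm}. For earlier work on quotients of hyperbolic quermassintegrals, see \cite{GS05}.
\end{rmk}

\end{document}
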